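\documentclass[10pt,oneside,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\area}{area}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Legendre equivalences with arbitrary weights]{Legendre equivalences of spherical Boltzmann machines with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
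We consider Boltzmann machines with any number of spherical layers and deterministic weights. We determine all the architectures whose free energy is the Legendre transform of the Gaussian one for every choice of the weights. There are four connected ones, and for them the error with $N$ units is $O(\log N/N)$. For any other architecture, including the restricted machine with biases on both layers, the equivalence holds up to a sharp spectral threshold and can fail beyond it. In all cases the spherical free energy is given by a max--min formula, and the Legendre transform by the corresponding min--max.
\end{abstract}

\maketitle

\section{Introduction}

The normalisation of a Boltzmann machine (BM) is explicit when its units are Gaussian, but it diverges when the weights are large. Confining each layer to a sphere removes the divergence. One then hopes to recover the spherical machine from the Gaussian one by tuning one variance per layer, that is by a Legendre transform. Genovese and Tantari \cite{GT} established equivalences of this kind for the Hopfield model and the restricted Boltzmann machine (RBM). They work in the thermodynamic limit, without biases, and with i.i.d.\ centred sub-Gaussian weights.

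The weights of a trained machine are not independent, and machines in use have biases and often more than two layers. In this paper we drop every probabilistic assumption on the weights and find exactly how far the equivalence extends. The answer depends on the architecture.

\subsection{Set up}

A configuration is $x=(x_1,\dots,x_K)\in\R^N$, where $x_k\in\R^{N_k}$ is the $k$-th layer. We absorb the inverse temperature in the weights and write
\[
-\beta H(x)=\cE(x):=\tfrac12\,x\cdot Jx+h\cdot x ,
\]
with $J$ symmetric. An \emph{architecture} is a set of \emph{links}, which say what blocks may be non-zero: an \emph{edge} $\{k,l\}$ allows $J_{kl}$, a \emph{loop} at $k$ allows $J_{kk}$, and a \emph{bias} at $k$ allows $h_k$. We assume that the edges connect the layers, since otherwise the model factorises. Unless otherwise stated, $N\geq2$ and
\begin{equation}\label{eq:ass}
\alpha_k:=N_k/N\geq\alpha_0>0,\qquad \|J\|\leq L,\qquad |h|\leq L\sqrt N ,
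\end{equation}
where $\|\cdot\|$ is the operator norm. Constants $C$ depend only on $K,\alpha_0,L$. The random weights of \cite{GT} satisfy \eqref{eq:ass} almost surely for large $N$.

Let $\sigma=\otimes_k\sigma_k$ be the uniform probability on $\mathbb S:=\{x:\ |x_k|^2=N_k\ \forall k\}$ and $\gamma$ the standard Gaussian measure on $\R^N$. The spherical partition function is
\[
Z:=\int e^{\cE}\,d\sigma .
\]
For $z\in\R^K$ let $D_z$ be the diagonal matrix equal to $z_k$ on layer $k$. When $D_z-J\succ0$ we set
\begin{equation}\label{eq:Psi}
\begin{split}
\Psi(z)&:=\log\int \exp\Big(\cE(x)-\tfrac12\sum_k(z_k-1)(|x_k|^2-N_k)\Big)\gamma(dx)\\
&\phantom{:}=\tfrac12\sum_kN_k(z_k-1)-\tfrac12\log\det(D_z-J)+\tfrac12\,h\cdot(D_z-J)^{-1}h .
\end{split}
\end{equation}
Thus $\Psi_*:=\min_z\Psi(z)$ is the Legendre transform of the Gaussian log-partition function with respect to the inverse variances $z_k$. The object of the paper is the \emph{duality gap}
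\[
\Delta:=\Psi_*-\log Z .
\]
Legendre equivalence of the free energies means $\Delta=o(N)$. Other radii are reduced to these by rescaling $J$ and $h$.

Adding a multiple of the identity to $J_{kk}$ does not change $\Delta$. We therefore measure the strength of the couplings by
\[
\lambda(J):=\lambda_{\max}(J-D_\tau),\qquad \tau_k:=N_k^{-1}\tr J_{kk}.
\]

\subsection{Main results and organisation of the paper}

The following architectures play a special role:
\begin{itemize}
\item[(a)] one layer, with loop and bias allowed;
\item[(b)] two layers, with loops allowed and no bias;
\item[(c)] two layers, with no loop and a bias on one layer only;
\item[(d)] a chain of three layers, with no loop and no bias.
\end{itemize}
The Hopfield model is of type (a) and the RBM of \cite{GT} is of type (b). Type (d) is the deep BM with two hidden layers.

\begin{theorem}\label{th:main}
For every architecture $\Delta\geq-C$. Moreover:
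\begin{itemize}
\item[i)] For the architectures (a)--(d) and all weights,
\[
\Delta\leq C\log N .
\]
In cases (a) and (b), even without \eqref{eq:ass},
\begin{equation}\label{eq:sharp}
\Delta\leq\tfrac12\sum_k\log N_k+C_0
\end{equation}
with an absolute constant $C_0$. The factor $\frac12$ is optimal.
\item[ii)] For every architecture, $\Delta\leq C/(1-\lambda(J))$ if $\lambda(J)<1$, and $\Delta\leq C\sqrt N$ if $\lambda(J)\leq1$.
\item[iii)] Take any architecture other than (a)--(d), any $\lambda>1$, and sizes such that each $N_k/N$ has a positive limit. There is a sequence of weights, satisfying \eqref{eq:ass} for some $L$ and $\lambda(J)<\lambda$ for large $N$, such that
\[
\liminf_{N\to\infty}\Delta/N>0 .
\]
\end{itemize}
\end{theorem}

For instance, the equivalence fails for the RBM with layers $x,y\in\R^n$ and $\cE=-2x^{(1)}y^{(1)}+2\sqrt n\,(x^{(1)}+y^{(1)})$, where the superscript denotes the first coordinate. It also fails for suitable weights on a chain of four layers. Replacing $J$ by $J'$ changes $\Delta$ by at most $N\|J-J'\|$, so these failures persist when a small amount of i.i.d.\ noise is added to the weights.

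The next result gives the formula that replaces the Legendre transform in general. For $\kappa>0$ put $f_\kappa(t):=-\frac12\log t$ if $t\geq1/\kappa$ and $f_\kappa(t):=\frac12(1+\log\kappa-\kappa t)$ otherwise. For $u\in\R^N$ and $z\in\R^K$ let
\[
\Phi_\kappa(u,z):=\cE(u)-\tfrac12\,u\cdot D_zu+\tfrac12\sum_kN_k(z_k-1)+\tr f_\kappa(D_z-J).
\]

\begin{theorem}\label{th:minimax}
For every architecture, all weights and all $\kappa\geq4$,
\[
\Big|\log Z-\sup_u\inf_z\Phi_\kappa(u,z)\Big|\leq C\kappa+\frac N\kappa,\qquad
\Big|\Psi_*-\inf_z\sup_u\Phi_\kappa(u,z)\Big|\leq\frac N{2\kappa}.
\]
With $\kappa=4\sqrt N$ both errors are $O(\sqrt N)$.
\end{theorem}

The vector $u$ is the condensate, and Legendre equivalence amounts to exchanging it with the multipliers. This bears on a question raised in \cite{GT}: why does the doubly spherical RBM obey a convex minimisation principle? In general a spherical free energy is a max--min. For the RBM it reduces to a minimum for a geometric reason that does not involve the disorder, and the reduction can fail once both layers have a bias.

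We now state the equivalences in the form used in \cite{GT}. Fix a set $I$ of layers on which the spherical constraint is relaxed, and put $q_k(x):=|x_k|^2/N_k$. For $q\in(0,\infty)^I$ let $Z(q)$ be the spherical partition function with $q_k(x)=q_k$ for $k\in I$, and set
\[
S(q):=\frac1N\log Z(q)+\frac12\sum_{k\in I}\alpha_k(1+\log q_k),\qquad \langle b,q\rangle:=\frac12\sum_{k\in I}\alpha_kb_kq_k .
\]
The free energy with regularised Gaussian prior is
\[
A_\rho(b):=\frac1N\log\int e^{\cE(x)-Nr(q(x))-N\langle b,q(x)\rangle}\prod_{k\in I}\frac{dx_k}{(2\pi)^{N_k/2}}\prod_{k\notin I}\sigma_k(dx_k),\qquad b\in B .
\]
Here $b_k$ is the inverse variance $1/\theta_k$ of \cite{GT}, and we omit the normalising factors $\theta_k^{-N_k/2}$. We assume one of the following:
\begin{itemize}
\item[R1)] $r:[0,\infty)^I\to\R$ is convex, $r(q)/|q|\to\infty$ as $|q|\to\infty$, and $B=\R^I$;
\item[R2)] $r=0$, $I$ is a single layer without loop, and $B=(0,\infty)$.
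\end{itemize}

\begin{corollary}\label{cor:priors}
For the architectures (a)--(d),
\begin{align}
A_\rho(b)&=\sup_q\big(S(q)-r(q)-\langle b,q\rangle\big)+O(\log N/N),\label{eq:direct}\\
S(q)&=\inf_{b\in B}\big(\langle b,q\rangle+A_\rho(b)\big)+r(q)+O(\log N/N),\label{eq:dual}
\end{align}
uniformly over the weights satisfying \eqref{eq:ass} and locally uniformly in $b$ and $q$.
\end{corollary}

This covers the three pairs of models in \cite[Theorem 1.1]{GT}, at finite size and with no assumption on the shape of the spectrum. One difference should be noted. Under R1) the infimum in \eqref{eq:dual} cannot be restricted to positive variances, as it is in \cite{GT}. The reason is given after the proof.

The gap also controls the Gibbs measures. Let $\mu\propto e^{\cE}\sigma$. Let $\nu_*$ be the Gaussian measure obtained by normalising the integrand of \eqref{eq:Psi} at the minimiser, and $\Sigma_*$ its covariance. Let $\Pi_d$ be the projection onto the orthogonal complement of the $d$ leading eigenvectors of $\Sigma_*$.

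\begin{corollary}\label{cor:gibbs}
For the architectures (a)--(d) there is a coupling $(x,X)$ of $\mu$ and $\nu_*$ such that
\[
\frac1N\,\E|\Pi_d(x-X)|^2\leq C\,\frac{\log N}{d}\qquad\text{for all }1\leq d\leq N .
\]
\end{corollary}

The idea behind Theorem \ref{th:main} i) is as follows. Up to an explicit factor, $e^{-\Delta}$ is the density of the squared radii under $\nu_*$, evaluated at their mean. At low temperature the radii need not concentrate, so no central limit theorem is available. We show that for \emph{two} quadratic forms of a Gaussian vector this density is nevertheless bounded below, uniformly in the dimension and in the forms (Theorem \ref{th:density}). Three quadratic forms can instead avoid their mean altogether, and this produces the counterexamples.

Theorem \ref{th:minimax} and Theorem \ref{th:main} ii) are proved in Section \ref{sec:spherical}. Section \ref{sec:legendre} contains the proofs of part i) and of the corollaries, and Section \ref{sec:failure} that of part iii).

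\subsection{Related literature}

With a single spherical constraint, the comparison with a Gaussian model goes back to Berlin and Kac \cite{BK}. At leading order it is well understood: see \cite{GT15} for the Sherrington--Kirkpatrick energy and \cite{GM} for general limiting spectra. The Gaussian--spherical RBM of \cite{DF} and the spherical BM of \cite{TCMF} also have one constraint. The effect of the condensate on the Gibbs measures is studied in \cite{CSZ,Lu}, and it is the reason for the projection in Corollary \ref{cor:gibbs}. For the general relations between equivalence of ensembles, concavity and relative entropy see \cite{To}.

Our contribution concerns several constraints. There the rigorous results on the free energy that we know of assume random weights. The bipartite model is treated in \cite{AC,BL,GT}. Chen and Mourrat \cite{CM} recently found the limiting free energy of all multi-species spherical spin glasses with Gaussian disorder. Their theorem allows interactions of any degree, but it does not apply to a given deterministic matrix.

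Several of our tools have precedents. Writing $Z$ as a density of quadratic forms is the starting point of the saddlepoint approximations of Kume and Wood \cite{KW}, extended to products of spheres in \cite{KPW}. The functional $\Phi_\kappa$ is of TAP type, like those obtained for Gaussian disorder in \cite{BKi,BFK}. The idea of paying a small entropy to reduce the covariance of a measure is taken from Eldan \cite{El}. Convexity of the range of two quadratic forms is due in the form we use to Brickman \cite{Br}. Its role in Lagrangian duality, and its failure for more forms, are classical in optimisation \cite{PT}, and Theorem \ref{th:main} can be read as a positive temperature counterpart of that theory. The results closest to Theorem \ref{th:density} that we know are \cite{BNU}, on the maximal density of one form, and \cite{BR}, where many forms are shown to attain their mean under a smallness condition on operator norms.

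\section{Free energy of spherical models}\label{sec:spherical}

We call a probability $\nu$ on $\R^N$ \emph{admissible} if $\E_\nu|x_k|^2=N_k$ for all $k$. With $\KL$ the relative entropy, we put
\[
\cG(\nu):=\E_\nu\cE-\KL(\nu|\gamma).
\]
For an admissible Gaussian with mean $u$ and covariance $\Sigma$ this is
\begin{equation}\label{eq:G}
\cG(u,\Sigma)=\cE(u)+\tfrac12\tr J\Sigma+\tfrac12\log\det\Sigma .
\end{equation}
Gaussian measures maximise the entropy at given covariance. Hence $\cG(\nu)\leq\cG(u,\Sigma)$ for any admissible $\nu$ with mean $u$ and covariance $\Sigma$.

\begin{lemma}\label{lem:gauss}
$\Psi$ has a unique minimiser $z^*$, the measure $\nu_*$ is admissible, and for every admissible $\nu$
\begin{equation}\label{eq:KL}
\cG(\nu)=\Psi_*-\KL(\nu|\nu_*).
\end{equation}
These facts do not need \eqref{eq:ass}. Under \eqref{eq:ass}, $1+\tau_k\leq z_k^*\leq C$.
\end{lemma}

\begin{proof}
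By the first line of \eqref{eq:Psi}, $\Psi$ is strictly convex. By the second, it diverges at the boundary of its domain and at infinity. The equation $\nabla\Psi(z^*)=0$ says that $\nu_*$ is admissible. For admissible $\nu$ we have $\E_\nu\log(d\nu_*/d\gamma)=\E_\nu\cE-\Psi_*$, which gives \eqref{eq:KL}.

Integration by parts yields $N_k(z_k^*-1)=\E_{\nu_*}x_k\cdot(Jx+h)_k\leq2LN$. Finally $\Sigma_*=(D_{z^*}-J)^{-1}$, so $(\Sigma_*)_{ii}\geq(z^*_k-J_{ii})^{-1}$ for each unit $i$ of layer $k$. Summing over these units and using Jensen's inequality, we get $N_k\geq N_k/(z_k^*-\tau_k)$.
\end{proof}

In particular $\Psi_*=\max\cG$ over admissible measures. It follows that $|\Psi_*|\leq CN$ and that $\Psi_*$ is $\frac N2$-Lipschitz in $J$. The same two properties clearly hold for $\log Z$.

We compare this maximum with the Gibbs variational principle
\begin{equation}\label{eq:gvp}
\log Z=\max_{\mu'}\big(\E_{\mu'}\cE-\KL(\mu'|\sigma)\big)
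\end{equation}
by moving measures between $\mathbb S$ and $\R^N$. Given a probability $\mu'$ on $\mathbb S$, let $\tilde\mu'$ be the law of $(\chi_kx_k)_k$. Here $x\sim\mu'$, and the $\chi_k\geq0$ are independent of $x$ and of each other, with $N_k\chi_k^2$ a chi-square variable with $N_k$ degrees of freedom.

\begin{lemma}\label{lem:thick}
The measure $\tilde\mu'$ is admissible and
\[
\KL(\tilde\mu'|\gamma)=\KL(\mu'|\sigma),\qquad |\E_{\tilde\mu'}\cE-\E_{\mu'}\cE|\leq C,\qquad \|\Cov\tilde\mu'\|\leq\|\Cov\mu'\|+2 .
\]
\end{lemma}

\begin{proof}
Admissibility and the first identity follow from polar coordinates, because $\tilde\sigma=\gamma$. The inequality $\sqrt t\geq1+\frac12(t-1)-\frac12(t-1)^2$ and $\Var\chi_k^2=2/N_k$ give $c_k:=\E\chi_k\in[1-1/N_k,1]$. Each block term of $\cE$ is bounded by $LN$ on $\mathbb S$, and its mean is multiplied by $1$, $c_k$ or $c_kc_l$. This gives the second claim. Lastly, $\Cov\tilde\mu'-D_c(\Cov\mu')D_c$ is block diagonal, with blocks $(1-c_k^2)\E_{\mu'}x_kx_k^T$ of norm at most $2$.
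\end{proof}

Applying Lemma \ref{lem:thick} and \eqref{eq:KL} to the Gibbs measure $\mu$, which attains \eqref{eq:gvp}, we obtain
\begin{equation}\label{eq:gapKL}
|\Delta-\KL(\tilde\mu|\nu_*)|\leq C .
\end{equation}
In particular $\Delta\geq-C$. The next lemma goes in the opposite direction.

\begin{lemma}\label{lem:proj}
For every admissible Gaussian measure, $\log Z\geq\cG(u,\Sigma)-C\|\Sigma\|$.
\end{lemma}

\begin{proof}
Let $X$ have this law, $q_k:=q_k(X)$, $q_0:=1$ and $\hat X_k:=X_k/\sqrt{q_k}$. The map $X\mapsto\hat X$ sends $\gamma$ to $\sigma$ and cannot increase relative entropy. By \eqref{eq:gvp} it suffices to prove
\[
|\E\cE(X)-\E\cE(\hat X)|\leq C\|\Sigma\| .
\]
Let $e$ be one of the terms $\frac12x_k\cdot J_{kl}x_l$, or $h_k\cdot x_k$, in which case we set $l=0$. Then $e(X)=w\,e(\hat X)$ with $w=\sqrt{q_kq_l}$. Both $e(\hat X)$ and $\bar e:=\E e(X)$ are bounded by $LN$ in absolute value.

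Put $\eta^2:=\|\Sigma\|/N$. The Gaussian Poincar\'e inequality $\Var f\leq\|\Sigma\|\,\E|\nabla f|^2$ gives the $L^2$ bounds
\[
\|q_k-1\|_2\leq C\eta,\qquad \|e(X)-\bar e\|_2\leq CN\eta .
\]
Since $w$ lies between $q_k$ and $q_l$, we have $\|w-1\|_2\leq C\eta$, and therefore $\|e(\hat X)-\bar e\|_2\leq CN\eta$. Since $|\sqrt t-1|\leq|t-1|$, we also have
\[
0\leq1-\E w=\tfrac12\E(\sqrt{q_k}-\sqrt{q_l})^2\leq C\eta^2 .
\]
Hence
\[
|\E e(X)-\E e(\hat X)|=\big|\bar e\,\E(w-1)+\E[(w-1)(e(\hat X)-\bar e)]\big|\leq CN\eta^2=C\|\Sigma\| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} ii)]
By Lemma \ref{lem:gauss}, $D_{z^*}-J\succeq\mathbb I-(J-D_\tau)\succeq(1-\lambda(J))\mathbb I$. If $\lambda(J)<1$, Lemma \ref{lem:proj} applied to $\nu_*$ gives $\Delta\leq C/(1-\lambda(J))$. If $\lambda(J)\leq1$, we apply this bound to $(1-N^{-1/2})J$ and use the Lipschitz continuity in $J$.
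\end{proof}

\begin{proof}[Proof of Theorem \ref{th:minimax}]
Let $V_\kappa$ be the supremum of \eqref{eq:G} over the admissible Gaussians with $\|\Sigma\|\leq\kappa$. Lemma \ref{lem:proj} gives $\log Z\geq V_\kappa-C\kappa$.

For the reverse bound put $\kappa':=\kappa-2\geq\kappa/2$ and let $y\in\R^N$ maximise
\[
F(y):=\log\int e^{\cE(x)+y\cdot x}\sigma(dx)-\frac{\kappa'}2|y|^2 .
\]
A maximiser exists because the first term grows at most linearly. Let $\mu_y\propto e^{\cE+y\cdot x}\sigma$ and $m:=\E_{\mu_y}x$. The first and second order conditions read $m=\kappa'y$ and $\|\Cov\mu_y\|\leq\kappa'$. Therefore
\[
\log Z=F(0)\leq F(y)=\E_{\mu_y}\cE-\KL(\mu_y|\sigma)+\frac{|m|^2}{2\kappa'}\leq\cG(\tilde\mu_y)+C+\frac N\kappa\leq V_\kappa+C+\frac N\kappa .
\]
We used $|m|^2\leq N$ and Lemma \ref{lem:thick}, which also gives $\|\Cov\tilde\mu_y\|\leq\kappa$.

Next we show that $V_\kappa=\sup_u\inf_z\Phi_\kappa$. Observe that
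\begin{equation}\label{eq:f}
f_\kappa(t)=\max_{0<s\leq\kappa}\tfrac12(1-ts+\log s).
\end{equation}
By Hadamard's inequality in an eigenbasis of $D_z-J$, it follows that
\[
\Phi_\kappa(u,z)=\max_{0\prec\Sigma\preceq\kappa\mathbb I}\Big(\cE(u)+\tfrac12\tr J\Sigma+\tfrac12\log\det\Sigma+\tfrac12\sum_kz_k\big(N_k-|u_k|^2-\tr\Sigma_{kk}\big)\Big).
\]
Consider the supremum of $\frac12\tr J\Sigma+\frac12\log\det\Sigma$ over $0\prec\Sigma\preceq\kappa\mathbb I$ with prescribed traces $\tr\Sigma_{kk}$. It is a concave function of these traces, finite on $\prod_k(0,\kappa N_k)$. If $|u_k|^2<N_k$ for all $k$, it has a supergradient at the point $(N_k-|u_k|^2)_k$. So in this case $\inf_z\Phi_\kappa(u,z)$ equals the supremum of $\cG(u,\Sigma)$ over the admissible Gaussians with mean $u$ and $\|\Sigma\|\leq\kappa$. If $|u_k|^2\geq N_k$ for some $k$, there is no such Gaussian, and $\Phi_\kappa\to-\infty$ as $z_k\to\infty$. This proves the first estimate.

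For the second, \eqref{eq:f} gives $f_\kappa(t)\leq-\frac12\log t$ for $t>0$. Hence $\sup_u\Phi_\kappa(u,z^*)\leq\Psi_*$. Conversely, $\sup_u\Phi_\kappa(u,z)<\infty$ forces $D_z-J\succeq0$. For $t\geq0$ the choice $s=(t+1/\kappa)^{-1}$ in \eqref{eq:f} gives $f_\kappa(t)\geq-\frac12\log(t+1/\kappa)$. With $z'_k:=z_k+1/\kappa$ we get
\[
\Psi_*\leq\Psi(z')\leq\sup_u\Phi_\kappa(u,z)+\frac N{2\kappa}.\qedhere
\]
\end{proof}

\section{Legendre equivalences of priors}\label{sec:legendre}

The main tool of this section is the following bound. We write $|A|$ for the Lebesgue measure of $A$.

\begin{theorem}\label{th:density}
There is an absolute constant $c>0$ with the following property. Let $g$ be a standard Gaussian vector of any dimension, let $Q_1,Q_2$ be symmetric matrices, and put $Y_i(g):=g\cdot Q_ig-\tr Q_i$. Suppose that $Y=(Y_1,Y_2)$ has identity covariance. Then
\[
\P(Y\in A)\geq c\,|A|\qquad\text{for every Borel set }A\subset\{y\in\R^2:\ |y|\leq1/32\}.
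\]
\end{theorem}

No such bound holds for three forms, since $(g_1^2,g_2^2,g_1g_2)$ lies on a surface that misses its mean. We use Brickman's theorem \cite{Br}: for real symmetric $d\times d$ matrices $B_1,B_2$ with $d\geq3$, the set $\{(\theta\cdot B_1\theta,\theta\cdot B_2\theta):|\theta|=1\}$ is convex.

\begin{proof}
We first show that a bounded number of independent samples of $Y$ surround the origin. For a unit vector $v\in\R^2$ let $\xi:=v\cdot Y$ and $Q:=v_1Q_1+v_2Q_2$. Then $\E\xi=0$, $\E\xi^2=2\tr Q^2=1$ and $\E\xi^4=3+48\tr Q^4\leq15$. H\"older's inequality gives $\E|\xi|\geq15^{-1/2}$, so $\E\xi_+\geq1/8$. Since $\E\xi_+\leq1/16+\P(\xi\geq1/16)^{1/2}$, we get
\[
\P(v\cdot Y\geq1/16)\geq1/256 .
\]

Let $g^1,\dots,g^M$ be independent copies of $g$. With probability at least $7/8$ we have $\sum_j|Y(g^j)|^2\leq16M$, and so $\max_j|Y(g^j)|\leq4\sqrt M$. Take a net of the unit circle with mesh $(128\sqrt M)^{-1}$ and $O(\sqrt M)$ points. The probability that $\max_jv\cdot Y(g^j)<1/16$ for some $v$ in the net is $O(\sqrt M(255/256)^M)$. We fix an absolute $M\geq3$ that makes it at most $1/8$. Then with probability at least $3/4$ we have $\max_jv\cdot Y(g^j)\geq1/32$ for every unit $v$, that is
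\begin{equation}\label{eq:hull}
\operatorname{conv}\{Y(g^1),\dots,Y(g^M)\}\supset\{|y|\leq1/32\}.
\end{equation}

Now choose three distinct samples and let $G$ be the matrix having them as columns. For each $\theta$ in the unit sphere $S^2\subset\R^3$, the vector $G\theta$ is standard Gaussian. Moreover
\[
F_G(\theta):=Y(G\theta)=(\theta\cdot B_1\theta,\ \theta\cdot B_2\theta),\qquad B_i:=G^TQ_iG-(\tr Q_i)\mathbb I_3 .
\]
By Fubini's theorem,
\begin{equation}\label{eq:fubini}
\E\area F_G^{-1}(A)=4\pi\,\P(Y\in A).
\end{equation}
By Brickman's theorem $F_G(S^2)$ is convex. It therefore contains the triangle $\mathcal T_G$ whose vertices are the values of $Y$ at the three samples. The Jacobian of $F_G$ is at most $4\|B_1\|\|B_2\|\leq2T_G$, where $T_G:=\tr B_1^2+\tr B_2^2$. The area formula gives
\begin{equation}\label{eq:area}
|A\cap\mathcal T_G|\leq2T_G\area F_G^{-1}(A).
\end{equation}

The entries of $B_i$ are centred, with variance $1$ on the diagonal and $1/2$ off it. Thus $\E T_G=12$. Put $t:=48\binom M3$. By Markov's inequality, with probability at least $1/2$ the inclusion \eqref{eq:hull} holds and $T_G\leq t$ for all triples. On this event the triangles cover $A$ by Carath\'eodory's theorem, so \eqref{eq:area} yields $|A|\leq2t\sum_G\area F_G^{-1}(A)$. Taking expectations and using \eqref{eq:fubini},
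\[
\tfrac12|A|\leq8\pi t\binom M3\P(Y\in A).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} i)]
\emph{Case (b).} Here $N_1,N_2\geq1$ and $J$ are arbitrary. Let $p_k$ be the density of $\chi_k^2$. By Stirling's formula, $p_k(1)/\sqrt{N_k}$ lies between two positive absolute constants. In polar coordinates, the density of $q(X)$ for $X\sim\nu_*$ is the continuous function
\[
p(q)=Z(q)\exp\Big(-\Psi_*-\tfrac12\sum_kN_k(z_k^*-1)(q_k-1)\Big)\,p_1(q_1)p_2(q_2),\qquad q\in(0,\infty)^2 .
\]
In particular $p(1,1)=e^{-\Delta}p_1(1)p_2(1)$.

Since $h=0$, we can write $X=\Sigma_*^{1/2}g$. So $q_1(X)$ and $q_2(X)$ are linearly independent quadratic forms in $g$. They are non-negative with mean $1$, hence have variance at most $2$. We centre them, normalise their covariance and apply Theorem \ref{th:density} to shrinking discs. This gives
\[
p(1,1)\geq c\,(\det\Cov q(X))^{-1/2}\geq c/2 ,
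\]
which proves \eqref{eq:sharp}.

\smallskip
\emph{Case (a).} Add a layer made of one unit $x_0$, and replace $h\cdot x$ by $x_0\,h\cdot x$. The new machine is of type (b). Its partition function is still $Z$, since $x_0=\pm1$ and $\sigma$ is symmetric. Put $s:=h\cdot(D_z-J)^{-1}h$. By the Schur complement formula, the term $s/2$ in \eqref{eq:Psi} is replaced by $\frac12(z_0-1)-\frac12\log(z_0-s)$. The minimum of this expression over $z_0>s$ is again $s/2$. So $\Psi_*$ is unchanged too, and \eqref{eq:sharp} follows from case (b).

\smallskip
\emph{Optimality.} Take one layer, $h=0$ and $J=\diag(\beta,0,\dots,0)$ with $\beta>1$. Put $f:=\frac12(\beta-1-\log\beta)$. Then $Z$ is of the order of $\sqrt N\int_{-1}^1(1-t^2)^{(N-3)/2}e^{\beta Nt^2/2}dt$. The two maxima of the exponent are non-degenerate, so $\log Z=Nf+O(1)$. On the other hand
\[
\Psi(\beta+\e)=Nf+\frac N2\big(\e-\log(1+\e/\beta)\big)+\frac12\log(1+\beta/\e),
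\]
whose minimum over $\e>0$ is $Nf+\frac12\log N+O(1)$. Two uncoupled copies of this machine settle case (b).

\smallskip
\emph{Cases (c) and (d).} We reduce them to (a) and (b) by marginalisation. Call \emph{central} the biased layer in (c) and the middle layer in (d). Denote it by $x_c\in\R^n$ and the remaining units by $y\in\R^{N'}$. Then
\[
\cE=x_c\cdot v(y),
\]
where $v$ is affine in (c) and linear in (d). Let $t:=z_c^*$, so that $1\leq t\leq C$ by Lemma \ref{lem:gauss}, and put
\[
\cE'(y):=\frac{|v(y)|^2}{2t},\qquad \ell:=\frac n2(t-1-\log t).
\]
Up to an additive constant, which does not affect the gap, $\cE'$ defines a machine of type (a) or (b). It satisfies \eqref{eq:ass} with a larger $L$. We mark its quantities with a prime.

Integrating out $x_c$ in \eqref{eq:Psi} gives $\Psi(t,z')=\ell+\Psi'(z')$. Hence $\Psi_*=\ell+\Psi'_*$, and $\nu_*'$ is the $y$-marginal of $\nu_*$. Under $\nu_*$ and given $y$, the central layer has mean $v(y)/t$ and covariance $\mathbb I/t$. Admissibility then yields
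\[
m:=\E_{\nu_*}\cE'=n(t-1)/2 .
\]

We claim that $\cE'$ is close to $m$ also under the spherical Gibbs measure $\mu'\propto e^{\cE'}\sigma'$. Let $W(s):=\int e^{s\cE'}d\sigma'$. The cases already proved give
\begin{equation}\label{eq:W1}
\log W(1)\geq\Psi'_*-C\log N .
\end{equation}
Let $z'$ minimise $\Psi'$ and put $F(y):=\cE'(y)-\frac12\sum_kz'_k(|y_k|^2-N_k)$. This is a strictly concave quadratic and $\nu'_*\propto e^Fdy$, so $\max F=\E_{\nu'_*}F+N'/2=m+N'/2$. For $|s-1|\leq1/2$ we apply the bound $\Delta\geq-C$ to the energy $s\cE'$, with trial multipliers $sz'$. This gives
\[
\log W(s)\leq\log\int\frac{e^{sF(y)}\,dy}{(2\pi)^{N'/2}}-\frac{N'}2+C=\Psi'_*+(s-1)m+\frac{N'}2(s-1-\log s)+C .
\]
Together with \eqref{eq:W1}, for $|\delta|\leq1/2$ and a suitable $\Lambda=C\log N\geq1$,
\[
\E_{\mu'}e^{\delta(\cE'-m)}\leq e^{N\delta^2/2+\Lambda}.
\]
We may assume $N\geq4\Lambda$, since otherwise $N$ is bounded and $|\Delta|\leq CN$ suffices. Chernoff's bound with $\delta=\pm\sqrt{\Lambda/N}$ gives
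\begin{equation}\label{eq:conc}
\mu'\big(|\cE'-m|>3\sqrt{\Lambda N}\big)\leq2e^{-3\Lambda/2}\leq\tfrac12 .
\end{equation}

It remains to integrate the central layer over its sphere. Case (a) with $J=0$ gives, for every $v\in\R^n$,
\[
\log\int e^{x_c\cdot v}\sigma_c(dx_c)\geq\psi(|v|^2)-\tfrac12\log n-C_0,\qquad \psi(w):=\min_{z>0}\Big(\frac n2(z-1-\log z)+\frac w{2z}\Big).
\]
The minimiser is the root $z\geq1$ of $z^2-z=w/n$. Hence $\dot\psi(w)=1/(2z)$ and $\ddot\psi(w)=-1/(2nz^2(2z-1))\geq-1/(2n)$. At $w=2tm$ the minimiser is $t$. Taylor's formula at this point gives
\[
\psi(|v(y)|^2)\geq\ell+\cE'(y)-\frac{t^2}n\big(\cE'(y)-m\big)^2 .
\]
We integrate over the set $|\cE'-m|\leq3\sqrt{\Lambda N}$ and use \eqref{eq:conc} and \eqref{eq:W1}:
\[
\log Z\geq\ell+\log W(1)-\log2-\frac{9t^2\Lambda N}n-\tfrac12\log n-C_0\geq\Psi_*-C\log N .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:priors}]
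Here constants may depend also on $r$ and on the compact sets involved. Put $G_b(q):=S(q)-r(q)-\langle b,q\rangle$. Polar coordinates give
\begin{equation}\label{eq:polar}
e^{NA_\rho(b)}=\int e^{NG_b(q)}\prod_{k\in I}p_k(1)\frac{dq_k}{q_k}.
\end{equation}
The function $S-r$ is locally Lipschitz, uniformly in $N$ and in the weights. We restrict \eqref{eq:polar} to a cube of side $1/N$ centred at $q$, and apply Jensen's inequality to the term linear in $q$. We obtain, locally uniformly in $q$,
\begin{equation}\label{eq:lowerA}
A_\rho(b)\geq G_b(q)-C\log N/N\qquad\text{for all }b\in B .
\end{equation}

We have $N^{-1}|\log Z(q)|\leq C(1+|q|)$, and under R2) the better bound $C(1+\sqrt q)$. So for $b$ in a compact subset of $B$ there is $c>0$ such that
\[
G_b(q)\leq C-c|q|+\tfrac12\sum_{k\in I}\alpha_k\log q_k,\qquad G_b(1,\dots,1)\geq-C .
\]
Thus $\sup G_b$ is attained in a fixed compact subset of $(0,\infty)^I$, and $\int e^{G_b}\prod dq_k/q_k\leq C$. Inserting $e^{NG_b}\leq e^{(N-1)\sup G_b}e^{G_b}$ in \eqref{eq:polar} and recalling \eqref{eq:lowerA}, we get \eqref{eq:direct}.

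One inequality in \eqref{eq:dual} is \eqref{eq:lowerA}. For the other, apply Theorem \ref{th:main} i) to the rescaled weights and undo the rescaling in \eqref{eq:Psi}. Locally uniformly in $q$,
\[
S(q)=S_*(q)+O(\log N/N),\qquad S_*(q):=\min_z\big(\langle z,q\rangle+F(z)\big),
\]
where $F$ does not depend on $q$. The multipliers of the rescaled machine are $z_kq_k$ for $k\in I$. Fix $q^0$, let $z^0$ be the minimiser at $q^0$, and let $\zeta$ be a subgradient of $r$ at $q^0$. Put $b_k:=z_k^0-2\zeta_k/\alpha_k$. By Lemma \ref{lem:gauss}, $b$ stays in a compact subset of $B$; under R2) we use $z^0_kq^0_k\geq1$. By construction $q^0$ maximises $S_*(q)-r(q)-\langle b,q\rangle$. Hence \eqref{eq:direct} gives $A_\rho(b)\leq G_b(q^0)+C\log N/N$, which completes the proof.
\end{proof}

We can now see why negative $b_k$ are needed under R1). If all $b_k>0$ and all $q_k\geq1$, then \eqref{eq:lowerA} at the point $(1,\dots,1)$ gives $\langle b,q\rangle+A_\rho(b)\geq-C$. With the infimum restricted to such $b$, the right side of \eqref{eq:dual} would be at least $r(q)-C$. For large $q$ this exceeds $S(q)\leq C(1+|q|)$.

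\begin{proof}[Proof of Corollary \ref{cor:gibbs}]
By \eqref{eq:gapKL} and Theorem \ref{th:main} i), $\KL(\tilde\mu|\nu_*)\leq C\log N$. Talagrand's inequality \cite{Ta} states that $W_2(\nu,\gamma)^2\leq2\KL(\nu|\gamma)$, where $W_2$ is the quadratic Wasserstein distance. After an affine change of variables it gives a coupling $(\tilde x,X)$ of $\tilde\mu$ and $\nu_*$ with
\[
\E\,(\tilde x-X)\cdot\Sigma_*^{-1}(\tilde x-X)\leq C\log N .
\]
Since $\tr\Sigma_*\leq N$, we have $\Pi_d\preceq(N/d)\Sigma_*^{-1}$. Finally, the radial projection $x$ of $\tilde x$ on $\mathbb S$ has law $\mu$, and $\E|x-\tilde x|^2=\sum_kN_k\E(\chi_k-1)^2\leq2K$.
\end{proof}

\section{Failure of the equivalence}\label{sec:failure}

We first reduce Theorem \ref{th:main} iii) to a problem in fixed dimension. Let $V=\bigoplus_k\R^{d_k}$ with $d_k\geq0$. An \emph{obstruction} for an architecture is a non-negative polynomial on $V$ of the form
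\[
P(v)=\tfrac12|v|^2-\tfrac12\,v\cdot J_0v-h_0\cdot v+c_0 ,
\]
with $J_0,h_0$ supported on the links, together with two zeros $v^\pm$ of $P$ such that no zero $v$ of $P$ satisfies
\begin{equation}\label{eq:obs}
|v_k|^2=s_k:=\tfrac12\big(|v_k^+|^2+|v_k^-|^2\big)\qquad\text{for all }k .
\end{equation}

\begin{lemma}\label{lem:obs}
If an architecture has an obstruction, the conclusion of Theorem \ref{th:main} iii) holds for it.
\end{lemma}

\begin{proof}
In this proof $\alpha_k$ denotes the limit of $N_k/N$. Choose $\e>0$ so small that $z_k:=1+\e^2s_k/\alpha_k<\lambda$ for all $k$. Identify $V$ with the first $d_k$ coordinates of each layer, and put
\[
J:=D_z^{1/2}J_0D_z^{1/2},\qquad h:=\e\sqrt N\,D_z^{1/2}h_0 ,
\]
extended by zero on $V^\perp$. Since $P\geq0$ we have $J_0\preceq\mathbb I$, so $\lambda_{\max}(J)\leq\max_kz_k$. Also $\tau_k\to0$. Hence $\lambda(J)<\lambda$ for large $N$, and \eqref{eq:ass} holds.

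Write the $V$-component of $x$ as $\iota(v):=\e\sqrt ND_z^{-1/2}v$. Then
\[
\cE(x)=\e^2N\big(\tfrac12|v|^2+c_0-P(v)\big).
\]
Under $\sigma_k$, the first $d_k$ coordinates $y$ have density $e^{O(\log N)}(1-|y|^2/N_k)_+^{(N_k-d_k-2)/2}$. Laplace's method gives
\begin{equation}\label{eq:laplace}
\limsup_{N\to\infty}\frac1N\log Z\leq\max_v\Big(\e^2c_0-\e^2P(v)+\sum_k\varphi_k(|v_k|^2)\Big),
\end{equation}
where
\[
\varphi_k(t):=\frac{\e^2t}2+\frac{\alpha_k}2\log\Big(1-\frac{\e^2t}{\alpha_kz_k}\Big),\qquad 0\leq t<\frac{\alpha_kz_k}{\e^2}.
\]
The maximum is attained, because $\varphi_k\to-\infty$ at the right endpoint. Each $\varphi_k$ has its unique maximum at $t=s_k$. By the definition of an obstruction, the right side of \eqref{eq:laplace} is strictly smaller than
\[
a_*:=\e^2c_0+\sum_k\varphi_k(s_k)=\e^2c_0+\frac12\sum_k\big(\e^2s_k-\alpha_k\log z_k\big).
\]

A Gaussian measure, however, only has to match the radii on average. Let
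\[
u:=\tfrac12\iota(v^++v^-),\qquad w:=\tfrac12\iota(v^+-v^-),\qquad t_k:=1-\frac{|u_k|^2+|w_k|^2}{N_k}\longrightarrow\frac1{z_k}.
\]
For large $N$ the Gaussian with mean $u$ and covariance $ww^T+D_t$ is admissible. By \eqref{eq:KL} and \eqref{eq:G},
\[
\Psi_*\geq\tfrac12\big(\cE(u+w)+\cE(u-w)\big)+\tfrac12\tr JD_t+\tfrac12\sum_kN_k\log t_k=Na_*+o(N).
\]
We used $P(v^\pm)=0$ and $\tr JD_t=O(1)$. Hence $\liminf\Delta/N>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} iii)]
We exhibit an obstruction for every architecture other than (a)--(d).

Suppose first that $K=2$ and both layers have a bias. Take $d_1=d_2=1$ and
\[
P(v)=\tfrac12(v_1+v_2-1)^2,\qquad v^+=(1,0),\qquad v^-=(0,1).
\]
Then $s_1=s_2=\frac12$, and $v_1^2=v_2^2=\frac12$ is incompatible with $v_1+v_2=1$. With $\e=1$ and equal layers, the proof of Lemma \ref{lem:obs} gives the example in the introduction.

In the other cases we select three links $e_1,e_2,e_3$ as follows.
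\begin{itemize}
\item If $K\geq4$, we take three edges forming a tree.
\item If $K=3$, we take two edges $e_1,e_2$ forming a chain and any further link $e_3$. One exists because the architecture is not (d).
\item If $K=2$, there is a bias because the architecture is not (b), and then a loop because it is not (c). We take the edge $e_1$, a loop $e_2$ and the bias $e_3$.
\end{itemize}
In each case only $e_3$ can be a bias, and the layers touched by the selected links are connected by selected edges.

Introduce an extra index $0$. The incidence vector of a link is $\delta_k+\delta_l$ for an edge $\{k,l\}$, $\delta_k$ for a loop at $k$, and $\delta_k+\delta_0$ for a bias at $k$. By inspection, the three selected incidence vectors are linearly independent. Assign to the links the matrices
\[
\Gamma_{e_1}=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad\Gamma_{e_2}=\begin{pmatrix}2&1\\1&2\end{pmatrix},\qquad\Gamma_{e_3}=\begin{cases}\diag(1,0)&\text{if $e_3$ is a bias},\\ \diag(2,1)&\text{otherwise}.\end{cases}
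\]
They form a basis of the symmetric $2\times2$ matrices. For each index $k$, including $0$, let $M_k$ be the sum of the $\Gamma_e$ over the selected links incident to $k$. By independence of the incidence vectors, the $M_k$ also span the symmetric $2\times2$ matrices.

Every touched layer lies on a selected edge, so $M_k\succ0$ for these layers. For them we take $d_k=2$ and write $v_k=M_k^{1/2}w_k$. For the other layers we take $d_k=0$. Define
\[
2P(v):=\sum_{\text{selected edges }e=\{k,l\}}(w_k-w_l)\cdot\Gamma_e(w_k-w_l)+\big(w_j^{(1)}-1\big)^2 ,
\]
where the last term is present only if $e_3$ is a bias, at layer $j$. The part of $2P$ quadratic in $w_k$ alone is $|v_k|^2$, or $|v_k|^2-w_k\cdot\Gamma_ew_k$ if $e$ is a selected loop at $k$. So $P$ has the required form.

The zeros of $P$ are the points where all the $w_k$ equal a common $w\in\R^2$, with $w^{(1)}=1$ if $e_3$ is a bias. Let $v^\pm$ correspond to $w=(1,\pm1)$. Then $s_k=\tr M_k$. If a zero satisfied \eqref{eq:obs}, we would have
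\[
\tr M_k(ww^T-\mathbb I_2)=0
\]
for every layer $k$. The same identity holds for $k=0$: either $M_0=0$, or $M_0=\diag(1,0)$ and $w^{(1)}=1$. Since the $M_k$ span the symmetric matrices, this forces $ww^T=\mathbb I_2$, which is impossible. So $P$ is an obstruction, and Lemma \ref{lem:obs} concludes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} A. Auffinger, W.-K. Chen, \emph{Free energy and complexity of spherical bipartite models}, J. Stat. Phys. 157 (2014).

\bibitem{BL} J. Baik, J. O. Lee, \emph{Free energy of bipartite spherical Sherrington--Kirkpatrick model}, Ann. Inst. H. Poincar\'e Probab. Statist. 56 (2020).

\bibitem{BR} A. Barvinok, M. Rudelson, \emph{When a system of real quadratic equations has a solution}, arXiv:2106.08119.

\bibitem{BFK} D. Belius, L. Fr\"ober, J. Ko, \emph{TAP variational principle for the constrained overlap multiple spherical Sherrington--Kirkpatrick model}, arXiv:2304.04031.

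\bibitem{BKi} D. Belius, N. Kistler, \emph{The TAP--Plefka variational principle for the spherical SK model}, Comm. Math. Phys. 367 (2019).

\bibitem{BK} T. H. Berlin, M. Kac, \emph{The spherical model of a ferromagnet}, Phys. Rev. 86 (1952).

\bibitem{BNU} S. G. Bobkov, A. A. Naumov, V. V. Ulyanov, \emph{Two-sided inequalities for the density function's maximum of weighted sum of chi-square variables}, arXiv:2012.10747.

\bibitem{Br} L. Brickman, \emph{On the field of values of a matrix}, Proc. Amer. Math. Soc. 12 (1961), 61--66.

\bibitem{CM} H.-B. Chen, J.-C. Mourrat, \emph{Free energy of non-convex multi-species spherical spin glasses}, arXiv:2609.32710.

\bibitem{CSZ} A. Crisanti, A. Sarracino, M. Zannetti, \emph{Condensation vs ordering: from the spherical models to BEC in the canonical and grand canonical ensemble}, arXiv:1909.03855.

\bibitem{DF} A. Decelle, C. Furtlehner, \emph{Gaussian-spherical restricted Boltzmann machines}, arXiv:1910.14544.

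\bibitem{El} R. Eldan, \emph{Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation}, Probab. Theory Related Fields 176 (2020).

\bibitem{GT15} G. Genovese, D. Tantari, \emph{Legendre duality of spherical and Gaussian spin glasses}, Math. Phys. Anal. Geom. 18 (2015).

\bibitem{GT} G. Genovese, D. Tantari, \emph{Legendre equivalences of spherical Boltzmann machines}, arXiv:1910.14559.

\bibitem{GM} A. Guionnet, M. Ma\"ida, \emph{A Fourier view on the $R$-transform and related asymptotics of spherical integrals}, J. Funct. Anal. 222 (2005).

\bibitem{KPW} A. Kume, S. P. Preston, A. T. A. Wood, \emph{Saddlepoint approximations for the normalizing constant of Fisher--Bingham distributions on products of spheres and Stiefel manifolds}, Biometrika 100 (2013).

\bibitem{KW} A. Kume, A. T. A. Wood, \emph{Saddlepoint approximations for the Bingham and Fisher--Bingham normalising constants}, Biometrika 92 (2005), 465--476.

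\bibitem{Lu} J. Lukkarinen, \emph{Multi-state condensation in Berlin--Kac spherical models}, arXiv:1806.01806.

\bibitem{PT} I. P\'olik, T. Terlaky, \emph{A survey of the S-lemma}, SIAM Rev. 49 (2007).

\bibitem{Ta} M. Talagrand, \emph{Transportation cost for Gaussian and other product measures}, Geom. Funct. Anal. 6 (1996).

\bibitem{To} H. Touchette, \emph{Equivalence and nonequivalence of ensembles: thermodynamic, macrostate, and measure levels}, J. Stat. Phys. 159 (2015).

\bibitem{TCMF} T. Tulinski, S. Cocco, R. Monasson, J. Fernandez-de-Cossio-Diaz, \emph{Spherical Boltzmann machines: a solvable theory of learning and generation in energy-based models}, arXiv:2605.09031.

\end{thebibliography}

\end{document}
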